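\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[arrow,matrix]{xy}
\let\mod=\undefined
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\dimv}{\mathbf{dim}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CE}{{\mathcal E}}
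\newcommand{\CO}{{\mathcal O}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\begin{document}
\title{Codimension two singularities of orbit closures over
representation-directed algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that orbit closures of modules over representation-directed
algebras have at worst ordinary double points in codimension two.
We determine, in terms of the Auslander--Reiten quiver, exactly which
of these algebras have all orbit closures regular in codimension two,
and we exhibit one that does not.
\end{abstract}

\section{Introduction and the main results}

We work over an algebraically closed field $k$ of any characteristic.
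All algebras $A$ and all $A$-modules are finite dimensional.
The $A$-module structures on $k^d$ form an affine variety $\mod_A(d)$,
on which $\GL(d)$ acts by change of basis.
We write $\CO_M$ for the orbit of a module $M$, and we call $N$ a
degeneration of $M$ if $\CO_N\subseteq\ov{\CO}_M$.
Its codimension is the number $\dim\CO_M-\dim\CO_N$.
The type of singularity $\Sing(M,N)$ is the class of $\ov{\CO}_M$,
pointed at a point of $\CO_N$, up to smooth equivalence.
Here two pointed varieties are smoothly equivalent if a third one
admits smooth pointed morphisms to both.
We denote by $\Reg$ the type of a regular point, by $\BA_r$ the type
of the surface $xy=z^{r+1}$ at the origin, and by $\BC_m$ the type of
the vertex of the cone over a rational normal curve of degree $m$.
Thus $\BC_1=\Reg$, and $\BC_2=\BA_1$ is the ordinary double point.

Zwara proved that $\Sing(M,N)=\Reg$ in codimension one over every
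algebra \cite{Zcodim1}, and in codimension two over the path algebras
of Dynkin quivers \cite[Theorem 1.3]{Zcodim2}.
He then showed that a codimension two degeneration of preprojective
modules has type $\BC_m$ for some $m$ \cite{Zrat}, and that only the
types $\BA_r$ and $\BC_m$ arise for Euclidean quivers \cite{Zeucl}.
All of them arise for the Kronecker quiver \cite{BeBo}.

An algebra $A$ is \emph{representation-directed} if it is
representation-finite and its Auslander--Reiten quiver $\Gamma_A$ has
no oriented cycles.
Path algebras of Dynkin quivers are the basic examples.
Every module over such an algebra is preprojective, so \cite{Zrat}
applies, and the remaining question is which degrees $m$ occur.
Our first result bounds them.

\begin{thm} \label{main1}
Let $A$ be a representation-directed algebra and let $N$ be a
degeneration of codimension two of an $A$-module $M$.
Then $\Sing(M,N)$ is either $\Reg$ or $\BA_1$.
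\end{thm}

The second result says exactly when $\BA_1$ occurs.
Let $\Sigma$ be a Euclidean graph of type $\wt{\BD}_n$, $\wt{\BE}_6$,
$\wt{\BE}_7$ or $\wt{\BE}_8$, and let $y$ be an extending vertex.
Let $c$ be the branch vertex and $h$ the Coxeter number of the Dynkin
graph $\Sigma_0=\Sigma\setminus\{y\}$, so that $h=2n-2$, $12$, $18$ or
$30$, respectively.
The translation quiver $\BZ\Sigma$ has vertices $(o,t)$, where
$o\in\Sigma$ and $t\equiv\dist(c,o)$ modulo $2$, arrows
$(o,t)\to(o',t+1)$ for adjacent $o$ and $o'$, and translation
$\tau(o,t)=(o,t-2)$.
The \emph{diamond} $\CD(\Sigma)$ is its full translation subquiver on
the set
$$
\{(o,t);\;o\in\Sigma_0,\ \dist(c,o)\leq t\leq h-\dist(c,o)\}
\cup\{(y,h/2)\}.
$$
It is the part of $\BZ\Sigma_0$ between $(c,0)$ and $(c,h)$, with one
extra vertex attached in the middle.

\begin{thm} \label{main2}
The following conditions are equivalent for a representation-directed
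algebra $A$.
\begin{enumerate}
\item[(1)] $\ov{\CO}_M$ is regular in codimension two for every
$A$-module $M$.
\item[(2)] No full translation subquiver of $\Gamma_A$ consisting of
noninjective modules is isomorphic to a diamond.
\end{enumerate}
\end{thm}

If the graph of $\tau$-orbits of $\Gamma_A$ is a tree, then a diamond
in $\Gamma_A$ gives a Euclidean subgraph of this tree.
Hence (2) holds for the path algebras of Dynkin quivers, and we
recover \cite[Theorem 1.3]{Zcodim2}.
For the same reason it holds for all tilted algebras of Dynkin type.
It also holds whenever each almost split sequence has at most two
noninjective indecomposable middle terms.

Condition (2) can fail, so Theorem~\ref{main1} is optimal.
Let $A$ be the algebra whose modules are the representations of
\begin{equation} \label{example}
\vcenter{\xymatrix@R=1pc{
&&7\ar[dl]\ar[dr]\\
4\ar[r]&3\ar[dr]&&5\ar[dl]&6\ar[l]\\
&&2\ar[d]\\
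&&1}}
\end{equation}
in which the square commutes and the paths from $7$ to $1$ act as
zero.
We write $P_i$ and $I_i$ for the indecomposable projective and
injective modules.

\begin{prop} \label{propexample}
The algebra \eqref{example} is representation-directed, and the module
$P_7\oplus I_1$ has a degeneration of codimension two and of type
$\BA_1$.
\end{prop}

The two theorems settle the same questions for all algebras with a
preprojective component.
A characterization of representation-finiteness in this class by
unibranch orbit closures was given by Chindris \cite{Chi}.

\begin{cor} \label{cormain}
Let $A$ be a connected algebra with a preprojective component.
Then $A$ is representation-finite if and only if every degeneration of
codimension two has type $\Reg$ or $\BA_1$.
All orbit closures of $A$-modules are regular in codimension two if
and only if $A$ is representation-finite and satisfies condition
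\textup{(2)} of Theorem~\ref{main2}.
\end{cor}

In Theorem~\ref{main1} one cannot replace ``directed'' by ``finite'',
since $\BA_r$ occurs over $k[x]/(x^{r+1})$.
We do not classify the codimension two singularities over
representation-finite algebras which are not directed.

In Section~\ref{sequences} we bound the degree $m$ by means of a
functor depending on a parameter.
Sections~\ref{sections} and~\ref{preproj} contain the facts we need on
Auslander--Reiten quivers and preprojective algebras.
In Section~\ref{euclid} we show that, for a singular degeneration,
this functor singles out a Euclidean graph of $\tau$-orbits.
The main results are proved in Section~\ref{proofs}, and the example
is treated in Section~\ref{sectexample}.
Our references for Auslander--Reiten theory and Euclidean quivers are
\cite{ARS} and \cite{Rin}.

\section{Sequences with indecomposable end terms}
\label{sequences}

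From now on $A$ is representation-directed, unless stated otherwise,
and $\Gamma=\Gamma_A$.
We write $X\preceq Z$ if there is a path from $X$ to $Z$ in $\Gamma$,
and we put $\tau Z=0$ for projective $Z$.
The following facts are standard (see \cite[2.3 and 2.4]{Rin}).
The quiver $\Gamma$ has no multiple arrows, and the category of
indecomposable modules is equivalent to the mesh category $k(\Gamma)$.
For indecomposable $X$ and $Z$ we have $\End_A(X)=k$, and
$\Ext^1_A(Z,X)\neq0$ implies $X\prec Z$.

Put $[X,Z]=\dim_k\Hom_A(X,Z)$, and let $\mu(L,Z)$ be the multiplicity
of $Z$ as a direct summand of $L$.
The \emph{mesh complex} of a $k$-linear functor $F$ at a vertex $Z$ of
$\Gamma$ is
$$
F(\tau Z)\to\bigoplus_{X\to Z}F(X)\to F(Z).
$$
For $F=\Hom_A(L,-)$ its only homology is the cokernel
$\Hom_A(L,Z)/\rad(L,Z)$, which has dimension $\mu(L,Z)$.

For a degeneration $N$ of $M$ let $\delta(X)=[N,X]-[M,X]$.
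This function is nonnegative and vanishes on injective modules.
By the Auslander--Reiten formula, $[X,N]-[X,M]=\delta(\tau X)$.
Consequently
\begin{gather}
\dim\CO_M-\dim\CO_N=\delta(N)+\delta(\tau M)
 =\delta(\tau N)+\delta(M), \label{codim}\\
\mu(N,Z)-\mu(M,Z)=\delta(\tau Z)-\sum_{X\to Z}\delta(X)+\delta(Z).
 \label{mesh}
\end{gather}
We denote by $\supp\delta$ the set of vertices of $\Gamma$ at which
$\delta$ is positive.
The next result is due to Bongartz \cite[Theorem 5]{Bmin}; see also
\cite[Section 6]{Zrat}.

\begin{thm} \label{bongartz}
Let $N=U\oplus V$ be a degeneration of $M$ with
$\delta(\tau U)=\delta(V)=0$.
Then the set $\CE$ of classes in $\Ext^1_A(V,U)$ with middle term
isomorphic to $M$ is nonempty, and $\Sing(M,N)$ is the type of
$\ov{\CE}$ at $0$.
\end{thm}

Consider a nonsplit exact sequence
$$
\sigma:\quad 0\to U\xrightarrow{f}M\to V\to0
$$
with $U$ and $V$ indecomposable, and put $N=U\oplus V$.
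Then $\delta(X)$ is the rank of the connecting map
$\Hom_A(U,X)\to\Ext^1_A(V,X)$.
Hence $\delta(U)=1$ and $\delta(V)=0$, and dually $\delta(\tau V)=1$
and $\delta(\tau U)=0$.
By \eqref{codim}, $\delta(M)=\delta(\tau M)$.
We call $\sigma$ \emph{critical} if $\delta(M)=1$, that is, if the
degeneration has codimension two.

\begin{lem} \label{reduction}
Every type other than $\Reg$ that occurs in codimension two equals
$\Sing(M,U\oplus V)$ for some critical sequence.
\end{lem}

\begin{proof}
By \cite[Theorems 1.1 and 1.2]{Zcodim2}, such a type comes from a
degeneration $N$ of $M$ of codimension two in which $N$ has at most
two indecomposable summands.
Let $U$ be a minimal and $\tau V$ a maximal element of $\supp\delta$.
Then $\delta(\tau U)=\delta(V)=0$, and in particular $U\not\simeq V$.
Both $U$ and $V$ are summands of $N$ by \eqref{mesh}.
So $N\simeq U\oplus V$, and Theorem~\ref{bongartz} gives the sequence.
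\end{proof}

For the rest of the section we fix a critical sequence $\sigma$.
Exactly one indecomposable summand $Y$ of $M$ belongs to
$\supp\delta$, and so does exactly one indecomposable summand $Y'$ of
$\tau M$.
Both have multiplicity one, and $\delta(Y)=\delta(Y')=1$.
Let $\Lambda$ be the quotient of $\mod A$ by the homomorphisms that
factor through modules $W$ with $\delta(W)=0$.

Let $u:U\to Y$ be the component of $f$, and choose $v:U\to Y$ which
does not factor through $f$.
For $s\in k$ let $f_s:U\to M$ be obtained from $f$ by replacing $u$
with $u+sv$.
The orbit of $V$ is open, because $\Ext^1_A(V,V)=0$.
Hence for all but finitely many $s$, including $s=0$, there is an
exact sequence
$$
\sigma_s:\quad 0\to U\xrightarrow{f_s}M\xrightarrow{g_s}V\to0.
$$
We consider only such $s$.
Let $\xi_s$ be the class of $\sigma_s$, and let
$w_s\in\Lambda(Y',\tau V)$ be the image under $\tau$ of the
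restriction of $g_s$ to $\tau^{-1}Y'$.

\begin{lem} \label{exact}
For every module $Z$, the maps
$$
\Lambda(Y,Z)\to\Lambda(U,Z),\qquad
\Lambda(Z,Y')\to\Lambda(Z,\tau V),
$$
given by composition with $u+sv$ and $w_s$, respectively, are
injective and have cokernels of dimension $\delta(Z)$.
The first cokernel equals $\Coker\Hom_A(f_s,Z)$.
\end{lem}

\begin{proof}
If $\delta(W)=0$, then every map $U\to W$ factors through $f_s$.
Since $\delta$ vanishes on the complement of $Y$ in $M$, this
identifies the first cokernel.
Suppose that $\varphi(u+sv)$ factors through such a module $W$, and
let $p:M\to Y$ be the projection.
Then $(\varphi p-\psi)f_s=0$ for some $\psi$ factoring through $W$.
Thus $\varphi p-\psi$ factors through $V$.
It follows that $\varphi$ factors through $W\oplus V$, and so it is
zero in $\Lambda$.

The dual argument applies to $g_s$ and the quotient of $\mod A$ by the
modules $W$ with $\delta(\tau W)=0$.
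The functor $\tau$ is an equivalence from this quotient to $\Lambda$,
which gives the claim on the second map.
\end{proof}

In particular, $u$ and $v$ form a basis of $\Lambda(U,Y)$.
Let $K=k(\lambda)$ be the field of rational functions, and let $G$ be
the cokernel of the morphism of functors
$$
K\otimes_k\Lambda(Y,-)\to K\otimes_k\Lambda(U,-)
$$
given by $u+\lambda v$.
Then $\dim_KG(Z)=\delta(Z)$ for all $Z$.
We denote by $r$ the dimension \emph{over $k$} of the image of the map
$$
\Hom_A(Y,Y')\to\Hom_K(G(Y),G(Y'))\simeq K.
$$
The first assertion below is a case of the main result of \cite{Zrat}.
We prove it in order to relate $m$ to $r$.

\begin{prop} \label{degree}
We have $\Sing(M,U\oplus V)=\BC_m$ for some $m\geq1$, and:
\begin{enumerate}
\item[(1)] if $m\geq2$, then $m\leq2r$;
\item[(2)] if $Y=Y'$, then $m\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
The monomorphisms $f':U\to M$ with cokernel isomorphic to $V$ form an
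open subset of $\Hom_A(U,M)$.
The set $\CE\cup\{0\}$ is the union of the lines
$\Ker\Ext^1_A(V,f')$.
This line depends regularly on $f'$ and is unchanged by the action of
$\Aut_A(M)$.
The map $(g,s)\mapsto gf_s$ from $\Aut_A(M)\times k$ to $\Hom_A(U,M)$
is dominant, since $\delta(M)=1$ makes its differential at $(1,0)$
surjective.
Hence $\ov{\CE}$ is the closure of the union of the lines $k\xi_s$.
These lines are not all equal: if $s\neq0$ and $\xi_s\in k\xi_0$, then
the pushout of $\sigma$ along $v$ splits, contrary to the choice of
$v$.

By Auslander--Reiten duality, $\xi_s$ is a linear form on
$\Hom_A(U,\tau V)$.
Naturality of this duality shows that it descends to
$\Lambda(U,\tau V)$ and vanishes on $\Lambda(Y,\tau V)(u+sv)$ and on
$w_s\Lambda(U,Y')$.
Both subspaces are hyperplanes, by Lemma~\ref{exact}.

The pencil $u+sv:\Lambda(Y,\tau V)\to\Lambda(U,\tau V)$ is generically
injective with one-dimensional cokernel.
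By Kronecker's classification, it is the direct sum of a generically
invertible pencil and one block with bases
$\varphi_1,\ldots,\varphi_m$ and $e_0,\ldots,e_m$, in which
$\varphi_iu=-e_i$ and $\varphi_iv=e_{i-1}$.
The form $\xi_s$ vanishes on the first summand, and after rescaling
$\xi_s(e_i)=s^i$.
Thus $m\geq1$ and $\ov{\CE}$ is the cone over a rational normal curve
of degree $m$.
Theorem~\ref{bongartz} gives the first assertion.

Consider the form $\eta_s(\varphi)=\xi_s(\varphi v)$ on
$\Lambda(Y,\tau V)$.
It vanishes on the first summand, and $\eta_s(\varphi_i)=s^{i-1}$.
Its kernel contains $w_s\Lambda(Y,Y')$, and so is equal to this space
by Lemma~\ref{exact}.
If $m\geq2$, these hyperplanes are pairwise different.
Hence, for $s\neq s'$,
$$
\Lambda(Y,\tau V)=w_s\Lambda(Y,Y')+w_{s'}\Lambda(Y,Y').
$$
The image of the right hand side in $\Hom_K(G(Y),G(\tau V))\simeq K$
has dimension at most $2r$ over $k$.
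The image of the left hand side is spanned by
$1,\lambda,\ldots,\lambda^{m-1}$.
This proves (1).

If $Y=Y'$ and $m=1$, then the line $kw_s=\Ker\eta_s$ does not depend
on $s$.
Then neither does $\Ker\xi_s=w_s\Lambda(U,Y)$, a contradiction.
\end{proof}

\begin{lem} \label{homology}
The mesh complex of $G$ at $Z$ has the following properties.
\begin{enumerate}
\item[(1)] If $Z\notin\{U,Y,\tau^{-1}Y',V\}$, then it is a short exact
sequence, or $G(\tau Z)=G(Z)=0$.
\item[(2)] If $G(Z)\neq0$ and $Z\neq Y$, then it is left exact.
\item[(3)] If $G(\tau Z)\neq0$ and $\tau Z\neq Y'$, then it is right
exact.
\end{enumerate}
\end{lem}

\begin{proof}
The sequence $\sigma_s$ gives a resolution of $\Coker\Hom_A(f_s,-)$ by
representable functors, and $f_s$, $g_s$ are radical maps.
Hence the homology spaces of the mesh complex of this functor have
dimensions $\mu(V,Z)$, $\mu(M,Z)$, $\mu(U,Z)$, from left to right.
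As this holds for almost all $s$, it holds for $G$.
The three claims now follow from the definition of $Y$ and $Y'$ and
the equalities $\delta(V)=\delta(\tau U)=0$.
\end{proof}

\section{Sections of the Auslander--Reiten quiver}
\label{sections}

Let $\Delta$ be the graph whose vertices are the $\tau$-orbits of
$\Gamma$, two orbits being adjacent if an arrow joins them.
No arrow joins two modules in the same orbit, since an arrow
$X\to\tau^{-j}X$ with $j\geq1$ would give an arrow
$\tau^{-j}X\to\tau^{-1}X$ and an oriented cycle.

\begin{lem} \label{zigzag}
Let $X\to Z$ be an arrow of $\Gamma$.
The arrows between the orbits of $X$ and $Z$ are exactly those arrows
of the formal line
$$
\cdots\to\tau X\to\tau Z\to X\to Z\to\tau^{-1}X\to\tau^{-1}Z\to\cdots
$$
whose two ends exist in $\Gamma$.
On the union of the two orbits, $\preceq$ is the order of this line.
\end{lem}

\begin{proof}
The arrows described belong to $\Gamma$ and form a path.
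The existing terms of the line before the first vertex of this path
lie in the orbit of that vertex, and similarly at the other end.
This proves the second claim.
Suppose that $X'\to Z'$ is a further arrow between the two orbits.
Then the positions of $\tau^{-1}X'$ and $\tau Z'$ lie strictly between
those of $X'$ and $Z'$.
At least one of these modules exists, as there is no irreducible map
from an injective to a projective module.
The arrow $Z'\to\tau^{-1}X'$ or $\tau Z'\to X'$ then closes an oriented
cycle.
\end{proof}

Number the vertices of $\Gamma$ as $Z_1,\ldots,Z_l$ so that every arrow
increases the index.
For $0\leq i\leq l$ let $\Omega_i$ be the full subquiver on the
noninjective vertices $X$ such that $X$ has index at most $i$ and
$\tau^{-1}X$ has index greater than $i$.
The quivers $\Omega_0$ and $\Omega_l$ are empty.
By Lemma~\ref{zigzag}, each $\Omega_i$ is an orientation of a full
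subgraph of $\Delta$.
We obtain $\Omega_i$ from $\Omega_{i-1}$ by deleting the source
$\tau Z_i$, if $Z_i$ is not projective, and adding the sink $Z_i$, if
$Z_i$ is not injective.
The vertices of these two quivers in the orbits adjacent to that of
$Z_i$ are exactly the noninjective $X$ with an arrow $X\to Z_i$.

Let $\Sigma$ be a Euclidean full subgraph of $\Delta$ all of whose
orbits meet one quiver $\Omega_i$.
This quiver gives $\Sigma$ an acyclic orientation, which defines the
translation quiver $\BZ\Sigma$.
By Lemma~\ref{zigzag}, the union $\Gamma_\Sigma$ of the orbits in
$\Sigma$ is a full translation subquiver of $\BZ\Sigma$.
We write $[X,Z]_\Sigma$ for the dimension of the morphism space in
$k(\BZ\Sigma)$.
Since $\Sigma$ is not a Dynkin graph,
\begin{equation} \label{recursion}
[X,\tau Z]_\Sigma-\sum_{Z'\to Z}[X,Z']_\Sigma+[X,Z]_\Sigma
=\begin{cases}1&Z=X,\\0&Z\neq X.\end{cases}
\end{equation}
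A \emph{section} of $\BZ\Sigma$ is a full subquiver with one vertex in
each orbit, in which vertices of adjacent orbits are joined by an
arrow.

Bautista and Brenner \cite{BaBr} showed that a non-Dynkin section can
repeat only a bounded number of times in a finite Auslander--Reiten
quiver.
We use their principle in the following form.

\begin{lem} \label{replication}
With respect to the path order of $\BZ\Sigma$, let $P$ be maximal among
the projective modules in $\Gamma_\Sigma$, and let $I$ be minimal among
the injective ones.
Then $[P,\tau^{-1}I]_\Sigma=0$, where $\tau^{-1}I$ is taken in
$\BZ\Sigma$.
\end{lem}

\begin{proof}
The category $k(\Gamma_\Sigma)$ is the quotient of $k(\Gamma)$ by the
vertices outside $\Gamma_\Sigma$.
Let $F(Z)$ be the space of morphisms from $P$ to $Z$ in this category,
and let $F(Z)=0$ for the other vertices of $\BZ\Sigma$.
Put
$$
e(Z)=\dim F(\tau Z)-\sum_{X\to Z}\dim F(X)+\dim F(Z).
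$$
By \eqref{recursion},
$$
0=\dim F(\tau^{-1}I)=\sum_Ze(Z)\,[Z,\tau^{-1}I]_\Sigma.
$$
Only the vertices $Z$ on paths from $P$ to $\tau^{-1}I$ contribute.
By the choice of $P$ and $I$, such a vertex either belongs to
$\Gamma_\Sigma$, or equals $\tau^{-1}I'$ for an injective module $I'$.
In the first case $e(Z)\geq0$, because the mesh complex of a
representable functor on a mesh category is exact in the middle.
In the second case $F(I')\to\bigoplus_{I'\to X}F(X)$ is onto, because
$P$ is projective and $I'\to I'/\soc I'$ is onto.
So again $e(Z)\geq0$.
Since $e(P)=1$, the claim follows.
\end{proof}

In the next two lemmas $\Sigma$ is a Euclidean tree.
We use the notation of the introduction and write $t(Z)$ for the second
coordinate of a vertex $Z$ of $\BZ\Sigma$.

\begin{lem} \label{mckay}
Let $X$ and $X'$ be vertices of $\BZ\Sigma$ over extending vertices of
$\Sigma$, with $[X,X']_\Sigma\geq2$.
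Then $[Z,Z']_\Sigma\neq0$ whenever $t(Z')-t(Z)\geq t(X')-t(X)$.
\end{lem}

\begin{proof}
The McKay correspondence \cite{McK} attaches to $\Sigma$ a finite
subgroup $H$ of the complex group $\SL_2$, containing $-1$, with
irreducible representations $\rho_o$, $o\in\Sigma$.
The extending vertices correspond to the one-dimensional
representations.
Let $S^n$ be the space of binary forms of degree $n$.
By \eqref{recursion} and the Clebsch--Gordan rule,
$$
[(o,t),(o',t+n)]_\Sigma=\dim\Hom_H(\rho_{o'},\rho_o\otimes S^n).
$$
The assumption thus provides two independent semi-invariants of the
same weight and of degree $t(X')-t(X)$.
Their quotient is a nonconstant $H$-invariant rational function on the
projective line, so this degree is at least $|H|/2$.
For $n\geq|H|/2$, the restriction of $S^n$ to the $|H|/2$ lines of a
general orbit is surjective.
Its target is induced from the subgroup $\{\pm1\}$.
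Hence $S^n$ contains every irreducible representation on which $-1$
acts as $(-1)^n$, and the claim follows.
\end{proof}

Let $a$ be the neighbour of $y$ in $\Sigma$ and let $\theta$ be the
highest root of $\Sigma_0$.
A function $\phi$ on $\BZ\Sigma_0$ is \emph{additive} if
$\phi(\tau Z)+\phi(Z)=\sum_{X\to Z}\phi(X)$ for all $Z$.

\begin{lem} \label{knit}
Let $\phi$ be the additive function on $\BZ\Sigma_0$ such that
$\phi(o,\dist(c,o))=1$ for all $o$.
\begin{enumerate}
\item[(1)] If $\dist(c,o)\leq t\leq h-2-\dist(c,o)$, then
$\phi(o,t)=\phi(o,h-2-t)>0$.
\item[(2)] The restriction of $\phi$ to any section through
$(a,h/2-1)$ is $\theta$.
\item[(3)] For $o\in\Sigma_0$ we have $\dist(c,o)+\dist(y,o)\leq h/2$,
with equality if $o$ is an extending vertex of $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (3) is read off from the graphs, and (1) is a direct computation.
In type $\BD$, the values in the stated range are all equal to $1$ over
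the leaves, and are $1,2,\ldots,2,1$ over the other vertices.
In type $\BE$, the values over $c$ and $a$ are
$$
\begin{array}{c|l|l}
&c&a\\ \hline
\BE_6&1\,2\,3\,3\,2\,1&1\,1\,2\,1\,1\\
\BE_7&1\,2\,3\,4\,4\,4\,3\,2\,1&1\,1\,1\,2\,1\,1\,1\\
\BE_8&1\,2\,3\,4\,5\,6\,6\,6\,6\,6\,5\,4\,3\,2\,1
 &1\,1\,1\,1\,1\,2\,1\,1\,1\,1\,1
\end{array}
$$
In every case $\phi(a,h/2-1)=2$.
The restriction of $\phi$ to a section is a root, being obtained from
$(1,\ldots,1)$ by reflections.
The only root with coefficient $2$ at $a$ is $\theta$, which
proves~(2).
\end{proof}

\section{Modules over preprojective algebras}
\label{preproj}

Let $q$ be the Tits form of $\Delta$ and $(-,-)$ the symmetric bilinear
form with $(x,x)=2q(x)$.
We denote by $\varepsilon_o$ the coordinate vectors, and by
$\nn_\Sigma$ the minimal positive radical vector of a Euclidean graph
$\Sigma$.

Let $\Pi$ be the preprojective algebra of $\Delta$ over $K$.
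A $\Pi$-module $T$, always finite dimensional over $K$, consists of
spaces $T(o)$ and of maps in both directions along each edge.
After inserting the usual signs, they give maps
$$
T(o)\xrightarrow{\alpha_o}\bigoplus_{o'\text{ adjacent to }o}T(o')
\xrightarrow{\beta_o}T(o),
$$
and the defining relations are $\beta_o\alpha_o=0$.
We use the reflection functors $F_o^+$ and $F_o^-$ of \cite{BK}.
They replace $T(o)$ by $\Coker\alpha_o$ and by $\Ker\beta_o$,
respectively, and keep the other spaces and the composite
$\alpha_o\beta_o$ unchanged.
There are natural homomorphisms $F_o^+T\to T\to F_o^-T$ which are the
identity away from $o$.

A module is \emph{nilpotent} if all its composition factors are among
the one-dimensional modules $S_o$.
Let $T^0$ be the largest nilpotent submodule of $T$, and let $T^\infty$
be the smallest submodule with nilpotent quotient.
We call $T^\infty/(T^\infty\cap T^0)$ the \emph{core} of $T$.
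It has no nonzero nilpotent submodules or quotients.
If $\pi:T_1\to T_2$ is the identity away from one vertex, then its
kernel and cokernel are nilpotent, so
\begin{equation} \label{transport}
\pi(T_1^\infty)=T_2^\infty\qquad\text{and}\qquad
\pi^{-1}(T_2^0)=T_1^0.
\end{equation}
Thus $\pi$ identifies the cores.
In particular, reflection functors preserve cores.

\begin{lem} \label{core}
Let $T$ be a $\Pi$-module which is not nilpotent, with $\End_\Pi(T)=K$
and $q(\dimv T)=0$, and let $J$ be its core.
Then the support of $J$ is a Euclidean full subgraph $\Sigma$ of
$\Delta$, the vector $\dimv J$ is a multiple of $\nn_\Sigma$, and for
each $o\in\Sigma$ the sequence
\begin{equation} \label{coreexact}
0\to J(o)\xrightarrow{\alpha_o}\bigoplus_{o'}J(o')
\xrightarrow{\beta_o}J(o)\to0
\end{equation}
is exact.
\end{lem}

\begin{proof}
Suppose that $(\dimv T,\varepsilon_o)>0$ for some $o$.
Since $T\not\simeq S_o$ and $\End_\Pi(T)=K$, the module $S_o$ is not
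both a submodule and a quotient of $T$.
By duality we may assume that $\alpha_o$ is injective.
Then $\dimv F_o^+T$ is the reflection of $\dimv T$ at $o$, so it is
smaller and still isotropic.
An endomorphism of $F_o^+T$ is determined by its components away from
$o$, and $F_o^-F_o^+T\simeq T$.
Hence $\End_\Pi(F_o^+T)=K$.

By induction we may assume that $(\dimv T,\varepsilon_o)\leq0$ for all
$o$.
As $q(\dimv T)=0$, equality holds on the support $\Sigma$ of $T$.
This support is connected, and is therefore Euclidean.
For the nonzero module $J$, every $\alpha_o$ is injective and every
$\beta_o$ is surjective.
Hence $(\dimv J,\varepsilon_o)\leq0$ for all $o$, and
$q(\dimv J)\leq0$.
So $\dimv J$ is a positive multiple of $\nn_\Sigma$, and
\eqref{coreexact} is exact by a count of dimensions.
\end{proof}

We say that $T$ \emph{extends} a representation $R$ of $\Omega_i$ if it
has the same spaces as $R$, with zero at the orbits not meeting
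$\Omega_i$, and if the map of $T$ along each arrow of $\Omega_i$ agrees
with that of $R$ up to sign.

\section{Reduction to a Euclidean graph}
\label{euclid}

We return to a critical sequence and the notation of
Section~\ref{sequences}.

\begin{prop} \label{longprop}
Assume that $r\geq1$.
Then there is a Euclidean full subgraph $\Sigma$ of $\Delta$, all of
whose orbits meet one quiver $\Omega_i$, with the following properties.
\begin{enumerate}
\item[(1)] The orbits $y$ of $Y$ and $y'$ of $Y'$ are extending
vertices of $\Sigma$, and $r\leq[Y,Y']_\Sigma$.
\item[(2)] There are sections $\Sigma'$ and $\Sigma''$ of $\BZ\Sigma$,
with $\Sigma'$ preceding $\Sigma''$, such that $Y$ is a sink of
$\Sigma'$, $Y'$ is a source of $\Sigma''$, and all vertices between
these sections belong to $\supp\delta$.
\item[(3)] Let $\phi$ be the additive function on
$\BZ(\Sigma\setminus\{y\})$ whose restriction to
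$\Sigma'\setminus\{Y\}$ is the highest root.
Let $\Theta$ be a section preceding $\Sigma'\setminus\{Y\}$.
If $\phi$ is positive at all vertices between these two sections, then
all of them belong to $\supp\delta$.
The dual statement holds for the sections of
$\BZ(\Sigma\setminus\{y'\})$ following $\Sigma''\setminus\{Y'\}$.
\end{enumerate}
Here ``between'' includes the two sections themselves.
\end{prop}

\noindent
\textit{Proof of Proposition~\ref{longprop}.}
Since $r\geq1$, we have $U\prec Y\preceq Y'\prec\tau^{-1}Y'\prec V$.
In particular $Y\neq\tau^{-1}Y'$, so $\delta(\tau Y)=0$.
Define $i_0\leq i_1$ by $Z_{i_0}=Y$ and $Z_{i_1+1}=\tau^{-1}Y'$.
Let $G_i$ be the restriction of $G$ to $\Omega_i$.
We proceed in four steps.
The last argument in the first of them is the one behind the isotropy
of Lusztig's nilpotent varieties \cite{Lus}.

\begin{step} \label{step1}
The representation $R=G_{i_0}$ extends to a $\Pi$-module $T$ satisfying
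the assumptions of Lemma~\ref{core}.
\end{step}

\begin{proof}
If $Z_i=U$, then $G_i$ is the simple representation at $U$.
By Lemma~\ref{homology}(1), each of the subsequent steps up to
$G_{i_0-1}$ either changes nothing, or is a reflection in the sense of
\cite{BGP} at a source whose outgoing map is injective.
Here missing vertices are given the zero space.
Hence $R'=G_{i_0-1}$ satisfies $\End(R')=K$ and $q(\dimv R')=1$.

The representation $R$ arises from $R'$ by adding the sink $Y$.
For every other vertex $X$ of $\Omega_{i_0}$ we have $\Lambda(Y,X)=0$,
and thus $G(X)=K\otimes_k\Lambda(U,X)$.
The map $\bigoplus_{X\to Y}\Lambda(U,X)\to\Lambda(U,Y)$ is onto, and
both sides have dimension two, by \eqref{mesh} and Lemma~\ref{exact}.
Therefore $R'$ is given by matrices over $k$, while the map into $R(Y)$
is the row $(-\lambda,1)$ with respect to the basis $u,v$.
It follows that $\End(R)=K$ and $q(\dimv R)=1+1-2=0$.

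Let $\dot R=(\dot R_\gamma)$ be the derivative with respect to
$\lambda$ of the matrices $R_\gamma$, where $\gamma$ runs through the
arrows of $\Omega_{i_0}$.
We claim that $\dot R$ is not a commutator $[\psi,R]$ with
$\psi\in\prod_X\End_K(R(X))$.
Indeed, such a $\psi$ would restrict to an endomorphism of $R'$, which
is a scalar.
Then $(-1,0)$ would be proportional to $(-\lambda,1)$.
Consequently there are linear maps $\kappa_\gamma$, opposite to the
arrows $\gamma$, such that
$$
\sum_\gamma\tr(\kappa_\gamma[\psi,R]_\gamma)=0\quad\text{for all }\psi,
\qquad
\sum_\gamma\tr(\kappa_\gamma\dot R_\gamma)\neq0.
$$
The first condition is the preprojective relation.
So $R$ and $\kappa$ define a $\Pi$-module $T$ extending $R$, and
$\End_\Pi(T)=K$.

A change of bases over $K$ alters $\dot R$ by a commutator, so it does
not affect the second sum.
If $T$ were nilpotent, we could choose bases adapted to a composition
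series.
All $\kappa_\gamma$ and $R_\gamma$, and hence all $\dot R_\gamma$,
would then be strictly triangular on the total space.
The second sum would vanish, a contradiction.
\end{proof}

Let $J$ be the core of $T$ and $\Sigma$ its support.
Put $T_{i_0}=T$.
For $i_0<i\leq i_1$ let $T_i=F_o^+T_{i-1}$, where $o$ is the orbit of
$Z_i$, if the mesh complex of $G$ at $Z_i$ is short exact.
Otherwise let $T_i=T_{i-1}$.
By Lemma~\ref{homology}(1), $T_i$ extends $G_i$.
Since each $T_i$ has core $J$, each orbit in $\Sigma$ meets $\Omega_i$
in a vertex of $\supp\delta$.
This proves (2), with $\Sigma'\subseteq\Omega_{i_0}$ and
$\Sigma''\subseteq\Omega_{i_1}$.

The following construction will be used twice.
It requires that
\begin{equation} \label{condition}
(T^\infty\cap T^0)(y)=0.
\end{equation}
For $i=i_0,i_0-1,\ldots,0$ we define a $\Pi$-module $B_i$ with
$B_i^\infty=B_i$ and $B_i/B_i^0=J$, and subspaces
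$$
B_i^0(o)\subseteq C_i(o)\subseteq B_i(o).
$$
These subspaces will vanish outside $\Omega_i$ and be stable under the
arrows of $\Omega_i$.
Up to signs of arrows, the resulting representation $C_i$ will embed in
$G_i$.
We start with $B_{i_0}=C_{i_0}=T^\infty$.
To pass from $i$ to $i-1$, let $o$ be the orbit of $Z=Z_i$.
The spaces at the other vertices remain unchanged.
\begin{enumerate}
\item[(a)] If $G(Z)=0$ or $Z=Y$, put $B_{i-1}=B_i$ and $C_{i-1}(o)=0$.
This is allowed since $B_i^0(o)=0$: in the first case this space embeds
in $G(Z)$, and in the second case we use \eqref{condition}.
\item[(b)] Otherwise put $B_{i-1}=(F_o^-B_i)^\infty$ and
$$
C_{i-1}(o)=\Bigl\{x\in B_{i-1}(o);\;
\alpha_o(x)\in\bigoplus_{o'}C_i(o')\Bigr\}.
$$
By \eqref{transport}, the spaces of $B_i$ and $B_i^0$ away from $o$ do
not change, so $C_{i-1}(o)$ contains $B_{i-1}^0(o)$.
Moreover, $\alpha_o$ embeds $C_{i-1}(o)$ in the kernel of
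$\beta_o:\bigoplus C_i(o')\to C_i(o)$.
This kernel embeds in $G(\tau Z)$, by Lemma~\ref{homology}(2).
\end{enumerate}

\begin{step} \label{step2}
$T_{i_0}^\infty(y)\neq0$ and $T_{i_1}^0(y')=0$.
\end{step}

\begin{proof}
Suppose that $T^\infty(y)=0$.
Then \eqref{condition} holds, and both rules preserve the equality
$C_i=B_i$.
But $C_0=0$, whereas $B_0$ has the nonzero core $J$.
This proves the first claim.
For the second we apply the same argument to the $K$-duals of $G$ and
$T_{i_1}$, and to the quivers opposite to the $\Omega_i$, taken in the
reverse order.
This exchanges $Y$ with $Y'$, and part (2) of Lemma~\ref{homology} with
part (3).
\end{proof}

\begin{step} \label{step3}
Property \textup{(1)} holds.
\end{step}

\begin{proof}
Let $X$ be a vertex of $\Omega_i$, where $i_0\leq i\leq i_1$.
The submodules $T_i^\infty$ and $T_i^0$ define subspaces $G^\infty(X)$
and $G^0(X)$ of $G(X)$, which do not depend on $i$ by
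\eqref{transport}.
A path from $Y$ to $Y'$ through an injective vertex acts as zero on
$G$.
Each arrow of any other path from $Y$ to $Y'$ lies in one of these
quivers $\Omega_i$, and so preserves $G^\infty$ and $G^0$.

By Step~\ref{step2}, $G^\infty(Y)=G(Y)$ and $G^0(Y')=0$.
As $r\geq1$, some path induces an isomorphism $G(Y)\to G(Y')$.
Hence $G^0(Y)=0$ and $G^\infty(Y')=G(Y')$.
Thus $J(y)$ and $J(y')$ are one-dimensional.
It follows that $\dimv J=\nn_\Sigma$, and that $y$ and $y'$ are
extending vertices.

If the orbit of $X$ is not in $\Sigma$, then
$G^\infty(X)\subseteq G^0(X)$.
So every path from $Y$ to $Y'$ through $X$ acts as zero.
The action of $\Hom_A(Y,Y')$ therefore factors through the morphism
space in $k(\Gamma_\Sigma)$.
The latter is a quotient of the morphism space in $k(\BZ\Sigma)$, which
gives $r\leq[Y,Y']_\Sigma$.
\end{proof}

\begin{step} \label{step4}
Property \textup{(3)} holds.
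\end{step}

\begin{proof}
By the duality used in Step~\ref{step2}, it suffices to prove the first
statement.
Put $\Sigma_0=\Sigma\setminus\{y\}$.
For each vertex $Z$ between $\Theta$ and $\Sigma'\setminus\{Y\}$, with
orbit $o$, we define a subspace $E(Z)$ of $J(o)$.
On $\Sigma'\setminus\{Y\}$ let $E(Z)=J(o)$, and proceed by the rule
$$
E(\tau Z)=\Bigl\{x\in J(o);\;
\alpha_o(x)\in\bigoplus_{X\to Z}E(X)\Bigr\},
$$
where the sum is over the arrows of $\BZ\Sigma_0$.
By \eqref{coreexact}, $E(\tau Z)$ is the kernel of the map
$\bigoplus E(X)\to E(Z)$.
Thus $E$ arises by successive reflections at sinks from a
representation of $\Sigma'\setminus\{Y\}$ whose dimension vector is the
highest root.
Signs play no role here, as $\Sigma_0$ is a tree.

Each space obtained by such reflections is the solution space of a
linear system depending polynomially on the initial representation.
Its dimension is therefore at least the one obtained from the general
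representation, which is indecomposable.
For the latter the dimensions are given by $\phi$, since $\phi$ is
positive in the region considered \cite{BGP}.
Hence all the spaces $E(Z)$ are nonzero.

We saw in Step~\ref{step3} that $G^0(Y)=0$.
So \eqref{condition} holds and the construction above is available.
We show by descending induction that each $Z$ in the region belongs to
$\supp\delta$, and that
$$
E(Z)\subseteq C_i(o)/B_i^0(o)\qquad
\text{whenever $i\leq i_0$ and $Z\in\Omega_i$}.
$$
This is clear on $\Sigma'\setminus\{Y\}$.
Assume that $\tau Z$ lies in the region, and that the claim holds for
$Z=Z_i$ and for all $X\to Z$ in $\BZ\Sigma_0$.
These vertices $X$ lie in $\Omega_i$, and rule (b) is applied at $Z$.
Comparing it with the definition of $E$, we get
$E(\tau Z)\subseteq C_{i-1}(o)/B_{i-1}^0(o)$.
Hence $G(\tau Z)\neq0$.
In particular $Z$ is not projective, and $\tau Z\in\supp\delta$.
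\end{proof}

This completes the proof of Proposition~\ref{longprop}.
\qed

\section{Proofs of the main results}
\label{proofs}

\begin{prop} \label{conclusion}
If a critical sequence satisfies $r\geq1$, then $r=1$ and $\supp\delta$
contains a diamond as a full translation subquiver.
\end{prop}

\begin{proof}
Take $\Sigma$ as in Proposition~\ref{longprop}, and $P$ and $I$ as in
Lemma~\ref{replication}.
There is a path from $Y$ to $Y'$ in $\BZ\Sigma$, since
$[Y,Y']_\Sigma\neq0$.

Suppose that $\Sigma$ is a cycle.
Reflecting $\Sigma'$ repeatedly at sinks other than $Y$, we reach the
section whose only sink is $Y$.
All these reflections take place at inner vertices of the path
$\Sigma\setminus\{y\}$, so they fix its highest root $(1,\ldots,1)$.
By Proposition~\ref{longprop}(3), the section reached lies in $\Gamma$.
Hence there is a path in $\BZ\Sigma$ from $P$ to $Y$, and dually from
$Y'$ to $I$.
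When $\Sigma$ is a cycle, every path is nonzero in $k(\BZ\Sigma)$.
Thus $[P,\tau^{-1}I]_\Sigma\neq0$, contrary to
Lemma~\ref{replication}.

So $\Sigma$ is a tree.
Choose coordinates with $Y=(y,h/2)$, and write $Y'=(y',h/2+n)$.
Then $n\geq\dist(y,y')$.
Let $c'$ be the branch vertex of $\Sigma\setminus\{y'\}$.
By Lemma~\ref{knit}, part (3) of Proposition~\ref{longprop} applies to
the section formed by the vertices $(o,\dist(c,o))$, and dually at
$Y'$.
Together with part (2), this shows that $\supp\delta$ contains every
vertex $(o,t)$ of $\BZ\Sigma$ with $t^-(o)\leq t\leq t^+(o)$, where
$$
t^-(o)=\begin{cases}\dist(c,o)&o\neq y,\\ h/2&o=y,\end{cases}
\qquad
t^+(o)=\begin{cases}h+n-\dist(c',o)&o\neq y',\\ h/2+n&o=y'.\end{cases}
$$
In particular $t(P)\leq h/2$ and $t(I)\geq h/2+n$.
Lemmas~\ref{replication} and~\ref{mckay} now give
$[Y,Y']_\Sigma\leq1$, and hence $r=1$.

It remains to check that $t^+(o)\geq h-\dist(c,o)$ for all $o\neq y$.
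We have $c'=c$, unless $\Sigma$ is of type $\wt{\BD}$ with $y$ and $y'$
at opposite ends.
In both cases $\dist(c,c')\leq\dist(y,y')\leq n$, which gives the
inequality for $o\neq y'$.
For $o=y'\neq y$ it follows from the equality
$\dist(c,y')+\dist(y,y')=h/2$ of Lemma~\ref{knit}(3).
Thus $\CD(\Sigma)\subseteq\supp\delta$.
\end{proof}

\noindent
\textit{Proof of Theorem~\ref{main1}.}
Assume that $\Sing(M,N)\neq\Reg$.
By Lemma~\ref{reduction} and Proposition~\ref{degree}, this type comes
from a critical sequence and equals $\BC_m$ with $2\leq m\leq2r$.
Proposition~\ref{conclusion} gives $r=1$, so $m=2$.
\qed
\bigskip

\noindent
\textit{Proof of Theorem~\ref{main2}.}
Suppose that (1) fails.
Each orbit closure consists of finitely many orbits, and degenerations
of codimension one have type $\Reg$ by \cite[Theorem 1.1]{Zcodim1}.
Hence there is a singular degeneration of codimension two, and so a
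critical sequence with $r\geq1$.
By Proposition~\ref{conclusion}, $\supp\delta$ contains a diamond.
As $\delta$ vanishes on injective modules, (2) fails.

Conversely, let $\CD=\CD(\Sigma)$ be a full translation subquiver of
$\Gamma$ consisting of noninjective modules.
Put $U=(c,0)$, $Y=(y,h/2)$ and $V=\tau^{-1}(c,h)$.
We construct a representation $L$ of $\CD$ over $k$.

Let $\Sigma^-$ and $\Sigma^+$ be the sections of $\BZ\Sigma$ in which
$Y$ is the only sink and the only source, respectively.
They lie in $\CD$, by Lemma~\ref{knit}(3).
On $\Sigma^-$ take a simple homogeneous regular representation, which
has dimension vector $\nn_\Sigma$.
Transport it to $\Sigma^+$ by reflections at sources other than $Y$.
Its restriction to $\Sigma^-\setminus\{Y\}$ is a proper quotient of a
simple regular representation and has defect one.
It is therefore preinjective and indecomposable, with dimension vector
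$\theta$.
Dually, the restriction to $\Sigma^+\setminus\{Y\}$ is indecomposable.
Now fill in the rest of $\CD$ by reflections in $\BZ\Sigma_0$, at sinks
before $\Sigma^-$ and at sources after $\Sigma^+$.
By Lemma~\ref{knit}, we get sincere indecomposable representations at
all stages, and all spaces on the first and last sections are
one-dimensional.

The representation $L$ satisfies the mesh relations.
Extending it by zero, we regard it as a functor on $\mod A$.
Its mesh complex is short exact at each vertex of $\CD$ other than $U$
and $Y$.
At $Y$ it is $0\to k^2\to k$, with the last map onto.
Hence $L$ is generated by $L(U)=k$.
Dually, every nonzero subfunctor of $L$ contains $L(\tau V)=k$.

The linear form $\Hom_A(U,\tau V)\to\Hom_k(L(U),L(\tau V))=k$ vanishes
on the maps factoring through injective modules.
By Auslander--Reiten duality it defines a nonsplit sequence
$0\to U\to M\to V\to0$.
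The number $\delta(Z)$ is the rank of the induced pairing between
$\Hom_A(U,Z)$ and $\Hom_A(Z,\tau V)$.
By the two properties of $L$ just proved, $\delta(Z)=\dim_kL(Z)$.

It follows from \eqref{mesh} that the only summand of $M$ in $\CD$ is
$Y$, with multiplicity one.
So $\delta(M)=1$ and the sequence is critical.
At the vertex $\tau^{-1}Y$, the right hand side of \eqref{mesh} equals
$1-2+0$.
Hence $\tau^{-1}Y$ is a summand of $M$, which means that $Y'=Y$.
By Proposition~\ref{degree}(2), $\Sing(M,U\oplus V)\neq\Reg$, and (1)
fails.
\qed
\bigskip

\noindent
\textit{Proof of Corollary~\ref{cormain}.}
If the preprojective component is finite, then it is all of $\Gamma_A$,
so $A$ is representation-directed and the two theorems apply.
It suffices to show that otherwise the types $\BA_1$ and $\BA_2$ occur
in codimension two.
An algebra with an infinite preprojective component has a tame
concealed factor algebra (see \cite{HV} and \cite[Chapter XIV]{SS}).
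A homogeneous tube of the latter gives, for every $j\geq1$, an exact
fully faithful functor from $\mod k[x]/(x^{j+1})$ to $\mod A$.
Such a functor preserves degenerations, their codimensions and their
types, by \cite[Theorem 1.2]{Zsmo}; compare \cite[Section 3]{Zeucl}.
Finally, the degeneration of $k[x]/(x^{j+1})$ to $k[x]/(x^j)\oplus k$
has codimension two and type $\BA_j$ (see \cite[(2.2)]{Bmin}).
\qed

\section{A directed algebra with a double point}
\label{sectexample}

\noindent
\textit{Proof of Proposition~\ref{propexample}.}
We knit the preprojective component, starting from the simple
projective module $P_1$.
Its graph of orbits is of type $\wt{\BE}_6$, with centre $c$ and arms
$(a,y)$, $(b,d)$ and $(b',d')$.
The dimension vectors, written as strings of seven digits, are listed
below in the order of increasing $t$.
$$
\begin{array}{c|c|l}
\text{orbit}&t&\text{dimension vectors}\\ \hline
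y&6,8&0110101,\ 1111110\\ \hline
a&-3,\ldots,13&1000000,\ 0100000,\ 1110100,\ 1211110,\ 0110100,\\
&&1221211,\ 0111110,\ 0010101,\ 0111111\\ \hline
c&-2,\ldots,16&1100000,\ 1210100,\ 2321210,\ 1321210,\ 1221210,\\
&&0221211,\ 0121211,\ 0121212,\ 0011111,\ 0000001\\ \hline
b&-1,\ldots,15&1110000,\ 1211100,\ 1210210,\ 1221110,\ 0111100,\\
&&0110211,\ 0121111,\ 0011101,\ 0000111\\ \hline
d&0,\ldots,16&1111000,\ 0100100,\ 1110110,\ 0111000,\ 0000100,\\
&&0110111,\ 0011000,\ 0000101,\ 0000010
\end{array}
$$
The orbits $b'$ and $d'$ arise from $b$ and $d$ by the symmetry
exchanging $3$ with $5$ and $4$ with $6$.
Each orbit ends in an injective module.
Hence $A$ is representation-directed, with $57$ indecomposable modules.
The table shows a diamond $\CD(\wt{\BE}_6)$ of noninjective modules, in
which $Y=P_7$ and $\tau^{-1}Y=I_1$.

We compute the resulting singularity directly.
The module $U=(c,0)$ has dimension vector $1210100$.
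Its arrows $3\to2$ and $5\to2$ are the two coordinate embeddings
$k\to k^2$, and its arrow $2\to1$ is $(1,-1)$.
The module $V=(c,14)$ has dimension vector $0011111$, with identity
maps between its nonzero spaces.
Put $M=P_7\oplus I_1$ and $N=U\oplus V$.
We have $[U,V]=2$ and $[V,U]=[P_7,I_1]=[I_1,P_7]=0$.
Thus $[N,N]-[M,M]=4-2=2$.

Consider an extension of $V$ by $U$.
Let $v_4$, $v_6$, $v_7$ be the basis vectors at the vertices $4$, $6$,
$7$.
Let $v_3$ and $v_5$ be the images of $v_4$ and $v_6$, and let $u_3$ and
$u_5$ be the basis vectors of $U$ at $3$ and $5$.
The relations of $A$ say precisely that the remaining arrows act by
$$
v_7\mapsto v_3+x_1u_3,\quad v_7\mapsto v_5+x_2u_5,\quad
v_3\mapsto\binom{x_0-x_1}{x_0},\quad
v_5\mapsto\binom{x_0}{x_0-x_2}
$$
for some scalars $x_0$, $x_1$, $x_2$.
These are linear coordinates on $\Ext^1_A(V,U)$.
If the middle term is $M$, then the last two vectors are linearly
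dependent, that is,
\begin{equation} \label{conic}
x_1x_2-x_0x_1-x_0x_2=0.
\end{equation}
Conversely, suppose that \eqref{conic} holds and $x_1x_2\neq0$.
Then $v_7$ generates a copy of $P_7$, the vectors $v_4$ and $v_6$
generate a copy of $I_1$, and the middle term is their direct sum.
Hence $N$ is a degeneration of $M$, and $\ov{\CE}$ is the surface
\eqref{conic}.
In every characteristic this is the cone over a smooth conic.
By Theorem~\ref{bongartz}, $\Sing(M,N)=\BA_1$.
\qed

\end{document}
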